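\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}

\title[The Ivashev-Musatov problem for monotone majorants]{The Ivashev-Musatov problem for arbitrary monotone majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorem of Ivashev-Musatov, in the form due to K\"orner, a doubling sequence which is not square summable dominates the Fourier coefficients of a positive measure whose closed support is Lebesgue null. It has been known since the 1970s that monotonicity cannot replace the doubling hypothesis. We determine exactly which monotone sequences have this property. The criterion is the divergence of a reduced energy built from the counting function of the sequence. It is the same for probability measures and for distributions, and it can be tested by an explicit recursion. When the reduced energy is finite, it gives the least possible size of the support up to a logarithmic factor. As a consequence, the doubling hypothesis cannot be replaced by the convergence of the logarithmic integral, nor by any square summable lower bound.
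\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a classical instance of the uncertainty principle on the circle $\T=\R/\Z$. Given a sequence $\ph$ decreasing to zero, one asks whether there is a nonzero measure, or at least a nonzero distribution, $S$ such that
\begin{equation}\label{eq:problem}
|\wh S(n)|\le\ph(|n|)\quad\text{for all } n\in\Z,\qquad\text{and}\qquad |\supp S|=0,
\end{equation}
where $\supp S$ is the closed support and $|\cdot|$ denotes Lebesgue measure. By Riemann's localization theory, see~\cite{KS}, the distributions in~\eqref{eq:problem} correspond to the trigonometric series with coefficients bounded by $\ph$ which converge to zero off a closed null set. Parseval's identity gives the necessary condition $\sum\ph(n)^2=\infty$.

The first nontrivial series of this kind is due to D.~E.~Menshov~\cite{Menshov}. Singular measures with increasingly fast decay were constructed by J.~E.~Littlewood~\cite{Littlewood}, N.~Wiener and A.~Wintner~\cite{WW} and A.~C.~Schaeffer~\cite{Schaeffer}. In 1957, O.~S.~Ivashev-Musatov~\cite{IM} proved that the necessary condition is sufficient when $\ph$ is regular enough. The regularity hypotheses were studied by T.~W.~K\"orner~\cite{K1,K2,K3}, see also G.~Brown and E.~Hewitt~\cite{BH} and the book of V.~Havin and B.~J\"oricke~\cite{HJ}. K\"orner reduced them to a two-sided doubling condition, that is, to O-regular variation, which for monotone sequences reads
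\begin{equation}\label{eq:doubling}
\exists c>0:\quad\forall n,\quad \ph(2n)\ge c\,\ph(n).
\end{equation}
He also found a decreasing convex sequence, not square summable, such that every nonzero measure dominated by it has full support. Topological and summable versions of the theorem can be found in~\cite{K5} and in the recent work of A.~Limani~\cite{Limani}. For the different question in which the exceptional null set of the series need not be closed, we refer to~\cite{Ulyanov,Pogosyan,K4}.

So some condition beyond Parseval's is needed in~\eqref{eq:problem}, and as far as we know it has not been identified. A natural candidate is $\sum n^{-2}\log\ph(n)>-\infty$, which is forced by A.~Beurling's quasianalyticity theorem~\cite{Beurling}, but we will see that it is far from sufficient. We solve the problem for all monotone $\ph$. Normalize $\ph(0)=1$ and let $n_j$ be the number of terms of $\ph$ which are at least $2^{-j}$. Then~\eqref{eq:problem} has a nonzero solution if and only if
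\begin{equation}\label{eq:criterion}
\sum_{k=0}^\infty 4^{-k}\Big(\sum_{j\in J_k}\frac1{n_j}\Big)^{-1}=\infty
\end{equation}
for every partition of $\N_0=\{0,1,2,\dots\}$ into consecutive finite intervals $J_0,J_1,\dots$, and in that case a probability measure solves it. The partition into singletons gives Parseval's condition, and partitions into very long intervals give Beurling's.

The paper is arranged as follows. In the second section we introduce the reduced energy $\E(\ph)$, the infimum of the sums in~\eqref{eq:criterion}, and relate it to a first order recursion. The third section proves Theorem~\ref{th:lower}, the inequality
$$|\wh S(0)|^2\le C(1+\E(\ph))\,|\supp S|$$
for distributions dominated by $\ph$. The proof alternates Parseval's identity, on the ranges of frequencies where $\ph$ is small, with propagation of smallness on the other ranges.

The fourth section contains the converse construction, Theorem~\ref{th:upper}. It is governed by the recursion, and it replaces the oscillatory integrals of the classical proofs by the partial colouring method of discrepancy theory. The main results, Theorems~\ref{th:main} and~\ref{th:quant}, are deduced in the fifth section. Corollary~\ref{cor:sufficient} recovers K\"orner's theorem for monotone sequences, and shows that $\sum\ph(n)^2/\log(n+2)=\infty$ suffices whenever $\ph$ is bounded below by a power.

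The last section is devoted to examples. The logarithm in the condition just mentioned is optimal. Moreover, every decreasing square summable sequence lies below a decreasing $\ph$, not square summable, for which~\eqref{eq:problem} has only the trivial solution.

\section{Majorants and their reduced energy}

\subsection{Majorants and counting sequences}

We write $\wh\mu(\xi)=\int e^{-2\pi i\xi x}d\mu(x)$ both on $\R$ and on $\T$. Finite measures on $\R$ are regarded as measures on $\T$ by periodization. The letters $c,C$ denote positive constants which may change from line to line. In Sections~\ref{sec:lower} and~\ref{sec:upper} they are absolute unless a dependence is indicated.

A \emph{majorant} is a nonincreasing sequence $\ph:\N_0\to(0,1]$ which tends to zero and satisfies $\ph(0)=1$. We put $\ph(t):=\ph(\lfloor|t|\rfloor)$ for $t\in\R$. A distribution $S$ on $\T$ is \emph{dominated} by $\ph$ if $|\wh S(n)|\le\ph(n)$ for all $n\in\Z$. The \emph{counting sequence} of $\ph$ is
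$$n_j:=\#\{n\in\N_0:\ \ph(n)\ge2^{-j}\},\qquad j\in\N_0.$$
It is a nondecreasing sequence of positive integers tending to infinity, and $\ph(t)\ge2^{-j}$ if and only if $|t|<n_j$. With $n_{-1}:=1$ and $a_j:=4^{-j}n_j$ we have, for all $j\in\N_0$,
\begin{equation}\label{eq:levels}
\ph(n)\le2^{1-j}\quad\text{for }|n|\ge n_{j-1},\qquad\sum_{n_{j-1}\le|n|<n_j}\ph(n)^2\le8a_j.
\end{equation}
The indices $j$ will be called \emph{levels}. Changing the order of summation, one sees that $\sum\ph(n)^2$ converges together with $\sum a_j$, and $\sum n^{-2}\log\ph(n)$ together with $\sum1/n_j$.

\begin{definition}
A \emph{partition} is a sequence $J_0<J_1<\cdots$ of nonempty finite intervals of integers whose union is $\N_0$. The \emph{reduced energy} of $\ph$ is
$$\E(\ph):=\inf\sum_{k=0}^\infty4^{-k}\Big(\sum_{j\in J_k}\frac1{n_j}\Big)^{-1}\in[0,\infty],$$
where the infimum is taken over all partitions.
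\end{definition}

Note that $\E(\ph)\le\sum a_j$, and that $\E(\ph)=0$ if $\sum1/n_j=\infty$.

\subsection{Profiles and the associated recursion}

A \emph{profile} is a sequence $(Y_j)_{j\in\N_0}$ tending to zero such that $Y_0=1$ and $Y_j/2\le Y_{j+1}<Y_j$ for all $j$. We always write $y_j:=Y_j-Y_{j+1}$.

\begin{lemma}\label{lem:profile}
Every profile satisfies $\E(\ph)\le16\sum_jn_jy_j^2$.
\end{lemma}

\begin{proof}
Let $j_k$ be the largest $j$ with $Y_j\ge2^{-k}$. Then $j_0=0$ and $j_{k+1}>j_k$, so the intervals $J_k=[j_k,j_{k+1})$ form a partition. We have $Y_{j_k}-Y_{j_{k+1}+1}\ge2^{-k-1}$. By the Cauchy--Schwarz inequality and the monotonicity of $(n_j)$,
$$4^{-k-1}\le\Big(\sum_{j=j_k}^{j_{k+1}}y_j\Big)^2\le2\Big(\sum_{j\in J_k}\frac1{n_j}\Big)\sum_{j=j_k}^{j_{k+1}}n_jy_j^2.$$
Each $j$ appears in the last sum for at most two values of $k$, and the claim follows.
\end{proof}

Given $r_0>0$, we define
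\begin{equation}\label{eq:recursion}
r_{j+1}:=\begin{cases}r_j/(4-n_jr_j),&\text{if }n_jr_j<2,\\ r_j-1/n_j,&\text{if }n_jr_j\ge2.\end{cases}
\end{equation}
The level $j$ is said to be of the \emph{first} or of the \emph{second kind}, respectively. For the first kind $r_j/4<r_{j+1}<r_j/2$, and for the second kind $r_j/2\le r_{j+1}<r_j$. Hence $r_\infty:=\lim r_j\ge0$ exists. If $r_\infty>0$, then all large levels are of the second kind and $\sum1/n_j<\infty$.

\begin{lemma}\label{lem:recursion}
If $r_\infty=0$, there is a profile with $\sum_jn_jy_j^2\le1/r_0$.
\end{lemma}

\begin{proof}
Put $Y_0=1$. Let $Y_{j+1}=Y_j/2$ if $j$ is of the first kind, and $Y_{j+1}=Y_jr_{j+1}/r_j$ otherwise. Either $Y_j$ is halved infinitely often or it is eventually proportional to $r_j$, so this is a profile. In both cases of~\eqref{eq:recursion} a direct computation gives $n_jy_j^2=Y_j^2/r_j-Y_{j+1}^2/r_{j+1}$, and the sum telescopes.
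\end{proof}

\section{A lower bound for the size of the support}\label{sec:lower}

\subsection{High and low levels}

Throughout this section we fix $\Gamma\ge1$ and a partition $(J_k)$ for which the sum in~\eqref{eq:criterion} is at most $\Gamma$. The letter $A$ stands for a sufficiently large absolute constant. For $j\in J_k$ we put
$$z_j:=2^{j-k},\qquad\ep_j:=(A\Gamma/z_j)^{1/2},\qquad w_j:=4^{-j}\ep_j^{-2}.$$
Thus $z_0=1$, $z_{j+1}=z_j$ if $j$ is the last element of its interval, and $z_{j+1}=2z_j$ otherwise. In particular $(\ep_j)$ is nonincreasing, and
\begin{equation}\label{eq:w}
w_{j+1}\le w_j/2,\qquad w_j\le1/(Az_j).
\end{equation}
The level $j$ is \emph{high} if $a_j>\ep_j^2$, that is, if $n_jw_j>1$. Otherwise it is \emph{low}.

\begin{lemma}\label{lem:low}
For every $l\in\N_0$, the sum of $a_j$ over all low levels $j\ge l$ is at most $5\ep_l^2$.
\end{lemma}

\begin{proof}
If $J_k=\{j\}$, then $a_j=z_j^{-2}4^{-k}n_j$. Such levels therefore contribute at most $\Gamma/z_l^2\le\ep_l^2$. In a maximal run of levels on which $z_j$ is constant, all levels except possibly the first and the last are of this form. So the remaining low levels contribute at most $2\sum_{i\ge0}2^{-i}\ep_l^2$.
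\end{proof}

We put $V_l:=\sum_{|n|<n_{l-1}}n^2\ph(n)^2$, and we call $l$ \emph{good} if $V_lw_l^2\le\ep_l^2$. The level $0$ is good. For a distribution $S$ dominated by $\ph$ we write
$$f_l(x):=\sum_{|n|<n_{l-1}}\wh S(n)e^{2\pi inx},\qquad\text{so that } f_0=\wh S(0).$$

\subsection{Crossing a high level}

We will show that $f_l$ can be recovered, up to a small error, from the values on very short intervals of a later partial sum. The idea of gaining a short distance from each dyadic group of levels is the one behind Beurling's theorem~\cite{Beurling}.

\begin{lemma}\label{lem:shift}
For $p\in\N$ and $t>0$ there is a real measure $\Lambda$ on $[-2t,-t]$ with total variation at most $9^p$ such that $|1-\wh\Lambda(\xi)|\le(8\pi t|\xi|/p)^p$ whenever $2\pi t|\xi|\le p$.
\end{lemma}

\begin{proof}
With $\zeta=e^{2\pi it\xi/p}$, let $\wh\Lambda(\xi)=\sum_{q=p}^{2p}\binom{2p}q\zeta^q(1-\zeta)^{2p-q}$. Only the powers $\zeta^p,\dots,\zeta^{2p}$ occur, and the moduli of their coefficients add up to at most $3^{2p}$. The difference $1-\wh\Lambda(\xi)$ is the same sum over $0\le q<p$, and so its modulus is at most $4^p|1-\zeta|^p$ when $|1-\zeta|\le1$.
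\end{proof}

\begin{proposition}\label{prop:cross}
Let $l$ be good, and assume that there is a high level $j\ge l$. Take the first one and put $K:=Az_j/4$. Then there is an integer $P\ge K/4$ such that, with $l':=j+P$ and $N:=n_{l'-1}$, the following hold.
\begin{enumerate}[(i)]
\item The level $l'$ is good, $z_{l'}\ge2^{P-2}z_j$ and $V_{l'}^{1/2}\le7PN\ep_l$.
\item There are $s$ with $0<s\le\min\{1/K,12P/(KN)\}$ and a real function $\lambda$ supported in $[0,s]$, with $\int\lambda=1$ and $\|\lambda\|_1\le2^{P/60}$, such that
$$\|f_{l'}*\lambda-f_l\|_2\le C\ep_l$$
for every $S$ dominated by $\ph$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $w=w_j$, let $j\in J_k$ and put $j^*=\max J_{k+1}$. Then
$$\sum_{i=j}^{j^*}\frac1{n_i}\ge\sum_{i\in J_{k+1}}\frac1{n_i}\ge\frac{4^{-k-1}}\Gamma=Kw.$$
Let $P$ run over the powers of two with $1\le P\le j^*-j+1$, and put $N_P=n_{j+P-1}$. By monotonicity $\sum_PP/N_P\ge Kw$. Since $j$ is high, $N_P>1/w$, so the terms with $P<K/4$ contribute at most $Kw/2$. The terms with $N_Pw>P^2$ contribute at most $2w$. If $\mathcal D$ is the set of the remaining $P$ and $t_P:=4P/(KN_P)$, we get
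\begin{equation}\label{eq:D}
\sum_{P\in\mathcal D}t_P\ge w,\qquad P\ge K/4\quad\text{and}\quad1<N_Pw\le P^2\quad\text{for }P\in\mathcal D.
\end{equation}

We first check that every $P\in\mathcal D$ satisfies (i). Since $j+P\le\min J_{k+2}$, we have $z_{j+P}\ge2^{P-2}z_j$. The levels $l,\dots,j-1$ are low, so~\eqref{eq:levels} and Lemma~\ref{lem:low} give
\begin{equation}\label{eq:middle}
\sum_{n_{l-1}\le|n|<n_{j-1}}\ph(n)^2\le40\ep_l^2.
\end{equation}
We split the sum defining $V_{j+P}$ at $n_{l-1}$ and $n_{j-1}$. Using $1/N_P<w\le w_l$ and $4^{-j}=w\ep_j^2$, we obtain
\begin{equation}\label{eq:V}
N_P^{-2}V_{j+P}\le\ep_l^2+40\ep_l^2+8N_Pw\ep_j^2\le49P^2\ep_l^2.
\end{equation}
By~\eqref{eq:w} and~\eqref{eq:D}, it follows that $V_{j+P}w_{j+P}^2\le49P^64^{-P}\ep_l^2$. Moreover $\ep_l^2/\ep_{j+P}^2\le2^Pz_j\le2^PP$. As $P\ge A/16$ is large, $j+P$ is good.

We now choose $P$ and $\lambda$. We start with $s=w$ and $\lambda=\lambda_0:=w^{-1}1_{[0,w]}$. We have $|\wh\lambda_0(n)-1|\le\pi w|n|$, $|\wh\lambda_0|\le1$ and $\sum_n|\wh\lambda_0(n)|^2=1/w$. The same splitting as before shows that, for every $P\in\mathcal D$,
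\begin{equation}\label{eq:start}
\|f_{j+P}*\lambda_0-f_l\|_2^2\le\pi^2w^2V_l+40\ep_l^2+4^{1-j}/w\le C\ep_l^2.
\end{equation}
Go through $\mathcal D$ in increasing order. On reaching $P$, stop if $s\le3t_P$. Otherwise take $\Lambda$ from Lemma~\ref{lem:shift} with $t=t_P$ and $p=P/256$, put $\lambda^\sharp=\lambda1_{[2t_P,\infty)}$, and replace
$$\lambda\ \text{ by }\ \lambda-\lambda^\sharp+\lambda^\sharp*\Lambda,\qquad s\ \text{ by }\ s-t_P.$$
This preserves the properties $s>0$, $\supp\lambda\subseteq[0,s]$ and $\int\lambda=1$. By~\eqref{eq:D}, the process stops at some element of $\mathcal D$.

A replacement multiplies the $L^1$ and $L^2$ norms of $\lambda$ by at most $1+9^p\le10^p$. Since the elements of $\mathcal D$ are distinct powers of two, on reaching $P$ we have
$$\|\lambda\|_1\le10^{P/256}\le2^{P/60},\qquad\|\lambda\|_2\le10^{P/256}w^{-1/2}.$$
For $A$ large, Lemma~\ref{lem:shift} gives $|1-\wh\Lambda(n)|\le2^{-P}|n|/N_P$ when $|n|<N_P$. When $|n|\ge N_P$ we use $|1-\wh\Lambda(n)|\le10^p$ and $\ph(n)\le2^{1-j-P}$. By~\eqref{eq:V} and Parseval's identity, the change made at $P$ satisfies
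$$\Big(\sum_n\ph(n)^2\,|\wh{\lambda^\sharp}(n)|^2\,|1-\wh\Lambda(n)|^2\Big)^{1/2}\le10^p2^{-P}\,7P\ep_l+100^p2^{1-P}\ep_j\le9P2^{-P/2}\ep_l.$$
These quantities add up to at most $C\ep_l$. Together with~\eqref{eq:start}, this proves (ii) for the value of $P$ at which we stop.
\end{proof}

\subsection{The support inequality}

We use the Remez inequality, see~\cite[Sect.~5.1]{BE}: if $Q$ is a bounded interval, $E\subseteq Q$ has positive measure and $v$ is a real polynomial of degree at most $d$, then $\sup_Q|v|\le(4|Q|/|E|)^d\sup_E|v|$.

\begin{lemma}\label{lem:lift}
Let $Q$ be a bounded interval, $0<\delta<1$, $d\in\N$, and let $B\subseteq Q$ be measurable with $|B|\le(1-\delta)|Q|$. Every real $h\in L^2(B)$ has a real extension $g\in L^2(Q)$ such that $\|g\|_{L^2(Q)}\le(8/\delta)^d\|h\|_{L^2(B)}$ and, for all smooth $f$,
$$\Big|\int_Qfg\Big|\le\frac{|Q|^d}{d!}\|f^{(d)}\|_{L^2(Q)}\|g\|_{L^2(Q)}.$$
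\end{lemma}

\begin{proof}
Let $G=Q\setminus B$ and let $v$ be a real polynomial of degree less than $d$. On at least half of $G$ we have $v^2\le2\|v\|_{L^2(G)}^2/|G|$. The Remez inequality then gives $\|v\|_{L^2(Q)}\le Z\|v\|_{L^2(G)}$ with $Z=(8/\delta)^{d-1}(2/\delta)^{1/2}$. Hence there is $h'\in L^2(G)$, of norm at most $Z\|h\|_{L^2(B)}$, such that $\int_Gh'v=\int_Bhv$ for all such $v$. The function $g=h1_B-h'1_G$ satisfies the required bound and is orthogonal to the polynomials of degree less than $d$. The last estimate follows from Taylor's formula with integral remainder and Young's inequality.
\end{proof}

\begin{theorem}\label{th:lower}
There is an absolute constant $C$ such that, for every majorant $\ph$ with $\E(\ph)<\infty$ and every distribution $S$ dominated by $\ph$,
$$|\wh S(0)|^2\le C(1+\E(\ph))\,|\supp S|.$$
\end{theorem}

\begin{proof}
Take $\Gamma=1+\E(\ph)$. We may replace $S$ by $S*\kappa$, where $\kappa$ is a smooth probability density, and afterwards let $\supp\kappa$ shrink to $\{0\}$. So we assume that $S$ is smooth and $|\wh S(n)|\le\ph(n)|\wh\kappa(n)|$. Let $U=\supp S$. We may also assume $|U|\le1/4$, since $|\wh S(0)|\le1$.

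\emph{Choice of the scales.} Starting from $l_0=0$, we apply Proposition~\ref{prop:cross} repeatedly. The $i$-th application leads from $l_{i-1}$ to $l_i$ and provides $K_i,P_i,N_i,s_i,\lambda_i$. There is $R\in\N_0$ such that
\begin{equation}\label{eq:end}
\|S-f_{l_R}\|_2\le7\ep_{l_R}.
\end{equation}
Indeed, if the process ends because no high level is left, this follows from Lemma~\ref{lem:low}. Otherwise it holds for large $R$, because $\|S-f_l\|_2\le2^{1-l}\|\kappa\|_2=2w_l^{1/2}\ep_l\|\kappa\|_2$ and $w_l\to0$.

Put $\delta_i=K_i^{-1/4}$. We have $K_1\ge A/4$ and $K_{i+1}\ge2^{P_i-2}K_i\ge16K_i$, so $\prod_i(1+\delta_i)/(1-\delta_i)\le2$ for $A$ large. Since $s_i\le\delta_i$, we can divide $\T$ into equal arcs of length $b_i\in[s_i/\delta_i,2s_i/\delta_i]$, which we call $i$-cells.

We define sets $B_R,\dots,B_0$ backwards. Let $B_R=U$. Given $B_i$, call an $i$-cell $Q$ \emph{full} if $|Q\cap B_i|>(1-\delta_i)|Q|$, and let $B_{i-1}$ be the union of the arcs $Q+[0,s_i]$ over all full $i$-cells. Then $|B_{i-1}|\le(1+\delta_i)(1-\delta_i)^{-1}|B_i|$, so $|B_i|\le2|U|$ for all $i$.

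\emph{Test functions.} We construct real functions $\chi_i\in L^2(\T)$ vanishing on $B_i$, starting with $\chi_0=1-1_{B_0}$. We write
$$X_i:=\|\chi_i-1\|_2+(2|U|)^{1/2}.$$
Suppose that $\chi_{i-1}$ is given, and drop the index $i$ from $K,P,N,\lambda,\delta,b$. The function $h(x)=\int\chi_{i-1}(x+t)\lambda(t)\,dt$ vanishes on the full $i$-cells, and
$$\|h\|_{L^2(B_i)}\le\|h-1\|_2+(2|U|)^{1/2}\le2^{P/60}X_{i-1}.$$
Let $d=\lceil P/(10\log_2K)\rceil$, so that $2^{P/10}\le K^d\le2^{P/5}$. On each $i$-cell $Q$ which is not full, let $g$ be the extension of $h|_{Q\cap B_i}$ given by Lemma~\ref{lem:lift}. On the full cells let $g=0$. Then $\chi_i:=h-g$ vanishes on $B_i$.

We have $bN\le24P/(K\delta)$. Hence, for $A$ large,
$$(8/\delta)^d\le K^{d/3},\qquad\frac{(2\pi bN)^d}{d!}\le\big(CK^{-3/4}\log K\big)^d\le K^{-2d/3}.$$
In particular $\|g\|_2\le K^{d/3}2^{P/60}X_{i-1}\le2^{P/12}X_{i-1}$, and so $X_i\le2^{1+P/12}X_{i-1}$. Since $\ep_{l_i}\le2^{1-P/2}\ep_{l_{i-1}}$, we get
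\begin{equation}\label{eq:geometric}
\ep_{l_i}X_i\le\tfrac12\ep_{l_{i-1}}X_{i-1}.
\end{equation}
By Proposition~\ref{prop:cross}.(i), $\|f_{l_i}^{(d)}\|_2\le7P(2\pi N)^d\ep_{l_{i-1}}$. Summing the estimate of Lemma~\ref{lem:lift} over the cells, we find
$$\Big|\int f_{l_i}g\Big|\le7PK^{-d/3}2^{P/60}\ep_{l_{i-1}}X_{i-1}\le7P2^{-P/60}\ep_{l_{i-1}}X_{i-1}.$$
The function $f_{l_i}*\lambda-f_{l_{i-1}}$ has mean zero. Therefore
\begin{equation}\label{eq:step}
\Big|\int f_{l_i}\chi_i-\int f_{l_{i-1}}\chi_{i-1}\Big|=\Big|\int(f_{l_i}*\lambda-f_{l_{i-1}})(\chi_{i-1}-1)-\int f_{l_i}g\Big|\le C\ep_{l_{i-1}}X_{i-1}.
\end{equation}

\emph{Conclusion.} Since $\chi_R$ vanishes on $U$, we have $\int f_{l_R}\chi_R=\int(f_{l_R}-S)(\chi_R-1)$. By~\eqref{eq:end} the modulus of this integral is at most $7\ep_{l_R}X_R$. Adding the inequalities~\eqref{eq:step} and using~\eqref{eq:geometric}, we conclude that
$$\tfrac12|\wh S(0)|\le|\wh S(0)|(1-|B_0|)=\Big|\int f_0\chi_0\Big|\le C\ep_0X_0\le C(A\Gamma|U|)^{1/2}.\qedhere$$
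\end{proof}

\section{Construction of measures with small support}\label{sec:upper}

\subsection{Approximation by few atoms}

We need the following form, due to S.~Lovett and R.~Meka, of the partial colouring method used by J.~Spencer in~\cite{Spencer}.

\begin{theorem}[\cite{LM}, Main Partial Coloring Lemma]\label{th:LM}
Let $(v_q)$ be a countable family of vectors in $\R^k$, and let $c_q\ge0$ satisfy $\sum_q\exp(-c_q^2/16)\le k/16$. Then there is $x\in[-1,1]^k$, with at least $k/2$ coordinates equal to $\pm1$, such that $|\langle x,v_q\rangle|\le c_q\|v_q\|_2$ for all $q$.
\end{theorem}

In~\cite{LM} the family is finite and the coordinates are within an arbitrary $\delta>0$ of $\pm1$. The statement above follows by compactness. The next lemma is deduced from it by the usual halving argument of discrepancy theory.

\begin{lemma}\label{lem:atoms}
Let $L>0$ and let $\rho$ be a positive measure of mass at most $m$ on a compact interval of length $a$. There is a measure $\nu\ge0$ of mass at most $m$, supported on at most $L$ points, such that
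$$|\wh\rho(\xi)-\wh\nu(\xi)|\le Cm\Big(\frac{\log(2+a|\xi|/L)}L\Big)^{1/2},\qquad\xi\in\R.$$
\end{lemma}

\begin{proof}
For $L<100$ take $\nu=0$. Let $L\ge100$. By an affine change of variable we may assume that the interval is $[-1/4,1/4]$. The measure $\nu$ will be supported there too, so by weak compactness we may assume that $\rho$ has finite support.

Suppose that $\rho$ has $k>L$ atoms. Its $\lfloor k/2\rfloor$ lightest atoms have masses $s_\alpha\le2m/k$; let $t_\alpha$ be their positions. We apply Theorem~\ref{th:LM} to the vector $(s_\alpha)$ with threshold $0$, and to the real and imaginary parts of $(s_\alpha e^{-2\pi int_\alpha})$, $n\in\N$, with thresholds $12\sqrt{\log(2+n/k)}$. This is allowed because
$$1+2\sum_{n\ge1}(2+n/k)^{-9}\le1+k/1024\le\lfloor k/2\rfloor/16.$$
Changing $x$ into $-x$ if necessary, at least $k/10$ of its coordinates equal $-1$. Replace each $s_\alpha$ by $(1+x_\alpha)s_\alpha$. The new measure is positive, has the same mass and at most $9k/10$ atoms, and its Fourier transform at $n\in\Z$ has changed by at most $Cm(\log(2+|n|/k)/k)^{1/2}$.

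We repeat this until at most $L$ atoms remain. The errors are bounded by a geometric series, which gives the claim for integer $\xi$. For real $\xi$, fix a smooth $\psi$ supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. Then $\wh\rho(\xi)-\wh\nu(\xi)=\sum_n(\wh\rho(n)-\wh\nu(n))\wh\psi(\xi-n)$, and it suffices to note that $\log(2+|n|/L)\le\log(2+|\xi|/L)+|\xi-n|$.
\end{proof}

\subsection{The elementary step}

Let $P_h(x)=h/(\pi(h^2+x^2))$ be the Poisson kernel. Fix a smooth probability density $\kappa_1$ supported in $[-1,1]$, and put $\kappa_h(x)=h^{-1}\kappa_1(x/h)$ and $\eta=1/48$. We have $P_1(x-t)\le2(1+t^2)P_1(x)$ for all $x,t$, and
\begin{equation}\label{eq:poisson}
P_h*P_h=P_{2h}\le2P_h\le8P_h*\kappa_h.
\end{equation}

\begin{lemma}\label{lem:kernel}
There is an absolute constant $D$ such that, for every $h>0$, some real trigonometric polynomial $W_h$ of degree less than $D/h$ satisfies $|W_h-\kappa_h-\eta P_h|\le\eta P_h/2$ on $\T$.
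\end{lemma}

\begin{proof}
On $\R$, the function $F=\kappa_1+\eta P_1$ satisfies $|F'|\le CP_1$. Let $v$ be a real Schwartz function with $\int v=1$ and $\supp\wh v\subseteq(-1,1)$, and let $W$ be the convolution of $F$ with $Dv(D\,\cdot)$. Then
$$|W(x)-F(x)|\le CP_1(x)\int|t|(1+t^2)D|v(Dt)|\,dt\le\eta P_1(x)/2$$
for $D$ large. It remains to dilate by $h$ and periodize.
\end{proof}

The following notion will keep our measures positive. A function $\sigma$ on $\T$ is \emph{$h$-regular of weight $m$} if $|\sigma-u|\le u/2$, where $u=\beta*P_h$ for some measure $\beta\ge0$ of mass at most $m$. In that case $\|\sigma\|_1\le3m/2$. The property persists if $h$ is decreased, by the semigroup law, or if $\sigma$ is convolved with a probability measure.

\begin{lemma}\label{lem:step}
Let $\sigma$ be $h$-regular of weight $m$, $0<\tau<1$ and $L>0$. Then
$$\sigma*\kappa_h=\nu*\kappa_h+g+\sigma^+,$$
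where $\nu\ge0$ is supported on at most $L$ points, $\sigma^+$ is $h$-regular of weight $(1-\tau/3)m$, and $g$ is a trigonometric polynomial of degree less than $D/h$ with
$$|\wh g(n)|^2\le C\tau^2m^2\Big(\frac{\log(2+\tau|n|/L)}L+\frac h\tau\Big),\qquad n\in\Z.$$
\end{lemma}

\begin{proof}
We may assume that $\beta(\T)=m>0$. Some closed arc $I$ of length $\tau$ has $\beta(I)\ge\tau m$. Choose $0\le\beta'\le\beta$ supported in $I$ and of mass $\tau m$, and put
$$u'=\beta'*P_h,\qquad\rho=\frac{u'}2+(\sigma-u)\frac{u'}u.$$
Then $0\le\rho\le u'$ and $|\sigma-\rho-(u-u'/2)|\le(u-u')/2$.

Let $I^*$ be the closed $\tau$-neighbourhood of $I$. The integral of $\rho$ outside $I^*$ is at most $\tau m\min\{1,h/\tau\}\le\tau m(h/\tau)^{1/2}$. We apply Lemma~\ref{lem:atoms} to $\rho1_{I^*}$, lifted to an interval of length $3\tau$, and obtain $\nu$, of mass at most $\tau m$. Since $\|W_h\|_1\le2$, the polynomial $g=(\rho-\nu)*W_h$ satisfies the stated bound. The decomposition holds with
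$$\sigma^+=(\sigma-\rho)*\kappa_h-\rho*(W_h-\kappa_h)+\nu*(W_h-\kappa_h).$$
Let $\beta^+=(\beta-\beta'/2)*\kappa_h+\eta\nu$, whose mass is at most $(1-\tau/3)m$, and let $u^+=\beta^+*P_h$. By Lemma~\ref{lem:kernel} and~\eqref{eq:poisson},
$$|\rho*(W_h-\kappa_h)|\le\tfrac32\eta\,u'*P_h\le\tfrac14u'*\kappa_h.$$
Consequently,
$$|\sigma^+-u^+|\le\tfrac12(u-u')*\kappa_h+\tfrac14u'*\kappa_h+\tfrac\eta2\,\nu*P_h=\tfrac12u^+.\qedhere$$
\end{proof}

\subsection{Iteration along the recursion}

\begin{theorem}\label{th:upper}
For every $\ep\in(0,1]$ there is $C(\ep)>0$ with the following property. Let $\ph$ be a majorant and $0<r_0\le1$, and assume that $r_\infty>0$ in~\eqref{eq:recursion}. Then there is a probability measure $\mu$ on $\T$ such that
$$|\wh\mu(n)|\le\ep\,\ph(2n)\quad\text{for }n\ne0,\qquad|\supp\mu|\le C(\ep)\,r_0\log(2/r_0).$$
\end{theorem}

\begin{proof}
Let $M=M(\ep)\ge1$ be a large constant. We may assume that $r_0\le1/M$, since otherwise Lebesgue measure will do.

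\emph{Parameters.} Put
$$x_j:=4^{-j}r_0/r_j,\qquad\tau_j:=1-x_{j+1}/x_j,\qquad N_j:=\tau_j/r_j.$$
The sequence $(x_j)$ decreases from $1$ to $0$. For a level of the first kind,
$$\tau_j=n_jr_j/4<1/2,\qquad N_j=n_j/4,\qquad x_j-x_{j+1}=r_0a_j/4.$$
For a level of the second kind, $1/2\le\tau_j<3/4$. In both cases
\begin{equation}\label{eq:N}
N_j\le n_j,\qquad\min\{n_j,1/r_j\}\le4N_j,\qquad r_j+1/n_j\le2/N_j.
\end{equation}
Call a level $j\ge1$ \emph{idle} if it is of the first kind and $n_j<3n_{j-1}/2$. All other levels are \emph{active}; in particular, all large levels are active. Along the active levels of the first kind, $n_i$ grows at least by a factor $3/2$ each time. For levels of the second kind, $1/n_i=r_i-r_{i+1}$. Hence
\begin{equation}\label{eq:active}
\sum_{i\ge j,\ i\text{ active}}\frac1{n_i}\le\frac3{n_j}+r_j.
\end{equation}

We claim that consecutive active levels $l<l'$ satisfy
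\begin{equation}\label{eq:24}
(1-\tau_l/3)^{24}x_l\le e^{-8\tau_l}x_l\le x_{l'}.
\end{equation}
We use $1-t\ge e^{-3t}$ for $0\le t\le4/5$, which settles the case $l'=l+1$. Let $l'>l+1$. An idle level $j$ has $a_j\le3a_{j-1}/8$, so $x_{l+1}-x_{l'}\le\frac85(x_{l+1}-x_{l+2})$. This means that $x_{l'}\ge(1-\frac85\tau_{l+1})(1-\tau_l)x_l$, and it suffices to see that $\tau_{l+1}\le\tau_l$. This is clear if $l$ is of the second kind. Otherwise it follows from $n_{l+1}<3n_l/2$ and $r_{l+1}<r_l/2$.

Finally, we set
$$t_j:=r_0x_j,\qquad\theta_j:=Mt_j\log(2/t_j),\qquad L_j:=\theta_j\tau_jN_j,\qquad h_j:=2D/n_j.$$
Since $N_j\le1/r_\infty$, we have $L_j\to0$.

\emph{The construction.} We start from the function $\sigma=1$ and go through the levels in increasing order. At the level $j$ we perform the following operations.
\begin{enumerate}[(a)]
\item If $j$ is active, we apply Lemma~\ref{lem:step} $24$ times with parameters $h_j,\tau_j,L_j$, each time replacing $\sigma$ by $\sigma^+$.
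\item Afterwards, if $r_j$ and $r_{j+1}$ lie in different intervals $(2^{-q-1},2^{-q}]$, $q\in\Z$, we convolve $\sigma$ with the uniform distribution on $[0,r_j]$.
\end{enumerate}
By~\eqref{eq:24}, throughout an active level $j$ the function $\sigma$ is $h_j$-regular of weight $x_j$. Number all the operations consecutively by $i\in\N_0$. Each of them has the form
$$\sigma_i*\omega_i=\nu_i*\omega_i+g_i+\sigma_{i+1},$$
where $\omega_i$ is a probability measure, and $\nu_i=g_i=0$ in case (b). Moreover $\|\sigma_i\|_1\to0$, and $\nu_i=0$ for large $i$ because $L_j\to0$.

Let $\omega_\infty$ be the uniform distribution on $[0,r_\infty]$, and put $\Omega_i:=\omega_\infty*\omega_i*\omega_{i+1}*\cdots$. Suppose that the operation $i$ is of type (a) and belongs to the level $j$. The intervals used in (b) from then on have total length at most $4r_j$. By~\eqref{eq:N} and~\eqref{eq:active}, the infinite convolution converges and
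\begin{equation}\label{eq:Omega1}
\Omega_i\text{ is supported in an arc of length at most }C/N_j.
\end{equation}
One of the factors of $\Omega_{i+1}$, either $\omega_\infty$ or one coming from (b), is uniform on an interval of length at least $r_j/2$. Hence $|\wh\Omega_{i+1}(n)|\le1/(r_j|n|)$, and~\eqref{eq:N} gives
\begin{equation}\label{eq:Omega2}
|\wh\Omega_{i+1}(n)|\le\min\{1,4N_j/|n|\}\qquad\text{for }|n|<n_j.
\end{equation}
We convolve the $i$-th identity with $\Omega_{i+1}$ and sum over $i$. This yields, with convergence in $L^1$,
\begin{equation}\label{eq:decomposition}
1=\mu_0+\sum_ig_i*\Omega_{i+1},\qquad\mu_0:=\sum_i\nu_i*\Omega_i\ge0.
\end{equation}

\emph{The support.} The sum defining $\mu_0$ is finite. By~\eqref{eq:Omega1},
$$|\supp\mu_0|\le C\sum_j\frac{L_j}{N_j}=CM\sum_j(t_j-t_{j+1})\log\frac2{t_j}\le CM\int_0^{r_0}\log\frac2t\,dt\le CMr_0\log\frac2{r_0}.$$

\emph{The Fourier coefficients.} Let the operation $i$ be of type (a) at the level $j$. Then $\wh g_i(n)=0$ unless $2|n|<n_j$. We combine Lemma~\ref{lem:step} with~\eqref{eq:Omega2} and the inequality $\log(2+st)\le t\log(2+s)$, valid for $s\ge0$ and $t\ge1$. This gives
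$$|\wh g_i(n)\wh\Omega_{i+1}(n)|^2\le C\,\frac{\tau_jx_j^2}{N_j}\Big(\frac{\log(2+4/\theta_j)}{\theta_j}+1\Big).$$
Now $\tau_jx_j^2/N_j=4^{-j}t_j$, $\log(2+4/\theta_j)\le3\log(2/t_j)$ and $t_j\le1/M$. So the right hand side is at most $C4^{-j}/M$. We choose $M$ so large that the $24$ operations of the level $j$ contribute at most $\ep2^{-j}/4$ to each Fourier coefficient in~\eqref{eq:decomposition}. The $n$-th coefficient of $1-\mu_0$ then has modulus at most
$$\frac\ep4\sum_{j:\ n_j>2|n|}2^{-j}\le\frac\ep2\,\ph(2n).$$
In particular $\wh\mu_0(0)\ge1/2$, and $\mu=\mu_0/\wh\mu_0(0)$ has the required properties.
\end{proof}

\section{Measures and distributions with null support}

\subsection{An algebra of smooth densities}

As is customary in this subject, we pass from small supports to null supports by an infinite product. For a continuous function $f$ on $\T$ and $t\ge0$, put $T_f(t):=\sum_{|n|\ge t}|\wh f(n)|$. Let $\mathcal A$ be the set of those $f$ for which $\sup_{t\ge0}T_f(t)/\ph(qt)<\infty$ for every $q\in\N$. This is an algebra containing the constants, because
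$$T_{fg}(t)\le T_f(0)T_g(t/2)+T_g(0)T_f(t/2).$$
The classical infinite convolution provides it with mollifiers.

\begin{lemma}\label{lem:mollifier}
If $\sum1/n_j<\infty$, there are smooth probability densities $\kappa$ on $\R$, supported in arbitrarily small neighbourhoods of $0$, such that $|\wh\kappa(\xi)|\le C(\kappa,q)(1+|\xi|)^{-2}\ph(q\xi)$ for all $q\in\N$ and $\xi\in\R$. In particular, $\mu*\kappa\in\mathcal A$ for every finite measure $\mu$ on $\T$.
\end{lemma}

\begin{proof}
Choose $s_j\to\infty$ with $\sum s_j/n_j<\infty$, and a large $j_0$. Convolve a smooth probability density of small support with the uniform distributions on $[0,s_j/n_j]$, $j\ge j_0$. Given $q$ and $\xi$, let $J$ be the first level with $n_J>q|\xi|$, so that $2^{-J}\le\ph(q\xi)$. Each $j$ with $j_0\le j<J$ and $s_j\ge q$ contributes to $|\wh\kappa(\xi)|$ a factor at most $n_j/(\pi s_j|\xi|)\le1/2$. The number of the remaining $j<J$ is bounded independently of $\xi$.
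\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{th:main}
Let $\ph$ be a majorant with counting sequence $(n_j)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\ph$ dominates a probability measure whose support has Lebesgue measure zero,
\item $\ph$ dominates a nonzero distribution whose support has Lebesgue measure zero,
\item $\E(\ph)=\infty$, that is, \eqref{eq:criterion} holds for every partition,
\item $\sum_jn_j(Y_j-Y_{j+1})^2=\infty$ for every profile $(Y_j)$,
\item for every $r_0>0$, the sequence defined by~\eqref{eq:recursion} has a positive limit.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) This is trivial.

(ii) $\Rightarrow$ (iii) Let $S$ be such a distribution and choose $m$ with $\wh S(m)\ne0$. Then $e^{-2\pi imx}S$ is dominated by the majorant $\ph'(n)=\ph(\max\{n-|m|,0\})$, whose counting sequence is $n_j+|m|\le(1+|m|)n_j$. If $\E(\ph)$ were finite, so would be $\E(\ph')$, and Theorem~\ref{th:lower} would give $\wh S(m)=0$.

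(iii) $\Rightarrow$ (iv) Apply Lemma~\ref{lem:profile}.

(iv) $\Rightarrow$ (v) Apply Lemma~\ref{lem:recursion}.

(v) $\Rightarrow$ (i) We have $\sum1/n_j<\infty$. By Theorem~\ref{th:upper} with small $r_0$ and Lemma~\ref{lem:mollifier}, for every $\ep\in(0,1]$ there is a probability density $F\in\mathcal A$ with $|\supp F|\le\ep$ and $|\wh F(n)|\le\ep\ph(2n)$ for $n\ne0$. Let $f\in\mathcal A$. Separating the terms with $|m|\ge|n|/2$ from the others, we get
$$|\wh{fF}(n)-\wh f(n)|\le\sum_{m\ne0}|\wh F(m)\wh f(n-m)|\le\ep T_f(0)\ph(n)+\ep T_f(|n|/2)\le\ep\,C(f)\,\ph(n).$$
Starting from $u_0=1$, we can therefore choose successively such densities $F_i$ so that the functions $u_i=u_{i-1}F_i\in\mathcal A$ satisfy
$$|\supp u_i|\le2^{-i},\qquad|\wh u_i(n)-\wh u_{i-1}(n)|\le2^{-i-1}\ph(n)\quad\text{for all }n\in\Z.$$
These functions are nonnegative and their supports are nested. They converge weakly to a positive measure $\mu$ with $|\supp\mu|=0$, $\wh\mu(0)\ge1/2$ and $|\wh\mu(n)|\le\ph(n)/2$ for $n\ne0$. It remains to normalize $\mu$.
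\end{proof}

Condition (v) is similar in form to J.-C.~Yoccoz's arithmetic condition for the linearization of analytic circle diffeomorphisms~\cite{Yoccoz}: a piecewise defined recursion has to overtake the tail of a convergent series, here $\sum1/n_j$. When the conditions fail, the reduced energy measures by how much.

\begin{theorem}\label{th:quant}
There are absolute constants $c,C>0$ such that every majorant with $\E(\ph)<\infty$ satisfies
$$\frac c{1+\E(\ph)}\le\inf_\mu|\supp\mu|\le C\,\frac{\log(2+\E(\ph))}{1+\E(\ph)},$$
where $\mu$ ranges over the probability measures dominated by $\ph$.
\end{theorem}

\begin{proof}
The first inequality follows from Theorem~\ref{th:lower}. The second one is given by Lebesgue measure if $\E(\ph)<32$. Otherwise take $r_0=32/\E(\ph)$. Lemmas~\ref{lem:profile} and~\ref{lem:recursion} show that $r_\infty>0$, and Theorem~\ref{th:upper} applies with $\ep=1$.
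\end{proof}

\begin{corollary}\label{cor:sufficient}
The conditions of Theorem~\ref{th:main} hold if $\sum1/n_j<\infty$ and
\begin{equation}\label{eq:simple}
\sum_{j=0}^\infty4^{-j}\Big(\sum_{i\ge j}\frac1{n_i}\Big)^{-1}=\infty.
\end{equation}
In particular, they hold in each of the following cases:
\begin{enumerate}[(a)]
\item $\ph$ satisfies~\eqref{eq:doubling} and $\sum\ph(n)^2=\infty$ (K\"orner),
\item $\ph(n)\ge c(n+1)^{-q}$ for some $c,q>0$, and $\sum\ph(n)^2/\log(n+2)=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every partition has $J_k\subseteq[k,\infty)$, so~\eqref{eq:simple} implies~\eqref{eq:criterion}.

In case (a), take $p\in\N$ with $2^{-p}\le c$. Then $n_{j+p}\ge2n_j-1\ge3n_j/2$ for large $j$. Hence $\sum_{i\ge j}1/n_i\le C/n_j$, and~\eqref{eq:simple} follows from $\sum a_j=\infty$.

In case (b) we have $1/n_i\le C2^{-i/q}$, so
$$\sum_{i\ge j}\frac1{n_i}\le\sum_{i\ge0}\min\Big\{\frac1{n_j},C2^{-i/q}\Big\}\le C\,\frac{\log(n_j+2)}{n_j}.$$
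On the other hand $\ph(n)^2\le4\sum_{j:\,n_j>n}4^{-j}$, whence $\sum_n\ph(n)^2/\log(n+2)\le C\sum_ja_j/\log(n_j+2)$. This gives~\eqref{eq:simple}.
\end{proof}

\begin{remark}
The same criterion solves the problem on the real line, for compact null supports and the bound $|\wh S(\xi)|\le\ph(\xi)$, $\xi\in\R$. Let $\mu$ be as in (i), viewed as a periodic measure, and let $\kappa$ be as in Lemma~\ref{lem:mollifier}. The product of $\mu$ and a suitable translate of $\kappa$ is a nonzero positive measure whose Fourier transform is bounded by $\sum_n\ph(n)|\wh\kappa(\xi-n)|\le C\ph(\xi/2)$. A dilation and a constant factor give the required bound. Conversely, a solution on $\R$ can be contracted into $(-1/2,1/2)$ by a factor $q\in\N$. It then satisfies (ii) for the majorant $\ph(\cdot/q)$, whose counting sequence is $(qn_j)$.
\end{remark}

\section{Examples and counterexamples}

\subsection{Large majorants of finite reduced energy}

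The first part of the next result shows that no square summable lower bound for $\ph$ can replace~\eqref{eq:doubling}, not even one of the order $n^{-1/2}/\log n$. The second part shows that the logarithm in Corollary~\ref{cor:sufficient}.(b) is optimal.

\begin{theorem}\label{th:examples}
\begin{enumerate}[(a)]
\item For every square summable majorant $\psi$ there is a majorant $\ph$ with $\psi(n)\le\ph(n)\le\max\{\psi(n),(n+1)^{-1/2}\}$, $\sum\ph(n)^2=\infty$ and $\E(\ph)<\infty$.
\item Let $q>1/2$ and let $h$ be a positive nondecreasing sequence with $h(n)=o(\log n)$. There is a majorant $\ph$ with $\ph(n)\ge(n+1)^{-q}$, $\sum\ph(n)^2/h(n)=\infty$ and $\E(\ph)<\infty$.
\end{enumerate}
In both cases, $\ph$ dominates no nonzero distribution with null support.
\end{theorem}

\begin{proof}
In case (b) put $\psi(n)=(n+1)^{-q}$. Let $(m_j)$ be the counting sequence of $\psi$, and let $E_l=\sum_{j\ge l}4^{-j}m_j$, which tends to zero. We choose inductively positive integers $l_k,p_k,N_k$, $k\in\N$, with $l_{k+1}\ge l_k+p_k$ and
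\begin{equation}\label{eq:choice}
Z_k^2\Big(\frac{4^{-l_k}N_k}{p_k}+4^{p_k}E_{l_k}\Big)\le2^{-k},\qquad Z_k:=2^{p_1+\dots+p_{k-1}}.
\end{equation}
In case (a), we take $N_k=4^{l_k}$, choosing first $p_k$ and then $l_k$ large. In case (b) we have $E_l\le C2^{-\alpha l}$ with $\alpha=2-1/q>0$. We take $p_k=\lfloor\alpha l_k/4\rfloor$ and $N_k=4^{l_k}\lceil h(8^{l_k})\rceil$, with $l_k$ so large that~\eqref{eq:choice} holds and $N_k\le8^{l_k}$. Define
$$\ph(n):=\max\big\{\psi(n),\ \sup\{2^{-l_k}:N_k>n\}\big\}.$$
This is a majorant with the stated pointwise bounds. For each $k$, the terms with $N_k/2\le n<N_k$ contribute at least $1/2$ to the series in the statement, which therefore diverges.

Consider the profile given by $Y_{l_k+i}=(1-i/p_k)Y_{l_k}$ for $0\le i<p_k$, and by $Y_{j+1}=Y_j/2$ at all other steps. We have $Y_j\le2^{-j}Z_k$ for $j\le l_k$. For $j\ge l_k$ we have $y_j\le Y_{l_k}/p_k$, so $\sum_{j\ge l_k}y_j^2\le Y_{l_k}^2/p_k$. Since $n_j\le m_j+\sum_{k:\,l_k\le j}N_k$, it follows that
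$$\sum_jn_jy_j^2\le E_0+\sum_kZ_{k+1}^2E_{l_k}+\sum_kZ_k^2\,\frac{4^{-l_k}N_k}{p_k}\le E_0+1.$$
We conclude by Lemma~\ref{lem:profile} and Theorem~\ref{th:main}.
\end{proof}

\subsection{The sufficient condition is not necessary}

The family of series~\eqref{eq:criterion} cannot be replaced by the single series~\eqref{eq:simple}. Let $l_k=k^3$, $\ph(0)=1$ and
$$\ph(n)=2^{-l_k}\qquad\text{for }4^{l_{k-1}}\le n<4^{l_k},\quad k\in\N.$$
Then $n_j=4^{l_k}$ for $l_k\le j<l_{k+1}$. With $d_k=l_{k+1}-l_k$, the series in~\eqref{eq:simple} is at most
$$\sum_k\sum_{0\le i<d_k}\frac{4^{-i}}{d_k-i}\le C\sum_k\frac1{d_k}<\infty.$$

Nevertheless, condition (v) of Theorem~\ref{th:main} holds. Let $r_0>0$ and put $R_k=4^{l_k}r_{l_k}=n_{l_k}r_{l_k}$. The sequence $(4^jr_j)$ increases, so~\eqref{eq:recursion} gives $R_{k+1}\ge R_k/(1-R_k/4)$ if $R_k<2$, and $R_{k+1}\ge2R_k$ otherwise. Hence $R_k$ grows at least exponentially, whereas $4^{l_k}\sum_{i\ge l_k}1/n_i=O(k^2)$. So some level $l$ satisfies $r_l>2\sum_{i\ge l}1/n_i$. By induction, all levels $j\ge l$ satisfy the same inequality and are of the second kind. Therefore $r_\infty=r_l-\sum_{i\ge l}1/n_i>0$.

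\end{document}
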